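\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\left\langle #1\right\rangle_x}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Irreversible instability of Vlasov--Maxwell systems\\ in the classical and quasineutral limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the relativistic Vlasov--Maxwell system near a Penrose unstable homogeneous equilibrium $\mu$. In the classical limit we construct global solutions which converge exponentially to $\mu$ in the past and reach a distance of order one from $\mu$, uniformly in the speed of light. Under a mild condition on $\mu$, they never come back close to $\mu$ in $L^\infty$. We deduce that, for every positive unstable equilibrium, the quasineutral limit fails in $L^\infty$ at all positive times. Finally, we construct smoothly converging data for which the quasineutral limit fails even in the sense of space-time distributions: the weak limit jumps from one equilibrium to another at a prescribed time.
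\end{abstract}

\section{Introduction}

The relativistic Vlasov--Maxwell system with speed of light $1/\e$ reads
\begin{equation}\label{cl}
\left\{\begin{aligned}
&\p_sf+\hat v\cdot\nabla_yf+(E+\e\hat v\times B)\cdot\nabla_vf=0,\\
&\e\p_sB+\nabla_y\times E=0,\qquad \nabla_y\cdot E=\rho-1,\\
&-\e\p_sE+\nabla_y\times B=\e j,\qquad \nabla_y\cdot B=0.
\end{aligned}\right.
\end{equation}
Here $y\in\T^3=\R^3/\Z^3$, $v\in\R^3$, and
$$\hat v=\frac v{\sqrt{1+\e^2|v|^2}},\qquad \rho=\int f\,dv,\qquad j=\int\hat vf\,dv.$$
The \emph{classical limit} $\e\to0$ leads, on bounded time intervals, to the Vlasov--Poisson system \cite{AU,Deg,Sch}.

Setting $(t,x)=(\e s,\e y)$ and dividing $E$ by $\e$ gives the system
\begin{equation}\label{qn}
\left\{\begin{aligned}
&\p_tf+\hat v\cdot\nabla_xf+(E+\hat v\times B)\cdot\nabla_vf=0,\\
&\p_tB+\nabla_x\times E=0,\qquad \e^2\nabla_x\cdot E=\rho-1,\\
&-\e^2\p_tE+\nabla_x\times B=j,\qquad \nabla_x\cdot B=0,
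\end{aligned}\right.
\end{equation}
which we consider for $x\in\T^3$. Now $\e$ is the Debye length and $\e\to0$ is the \emph{quasineutral limit}. The formal limit, obtained by setting $\e=0$, is the kinetic eMHD system. Convergence is known for nearly monokinetic data \cite{BMP,PSR} and, for a short time, for analytic data \cite{GIRR}. In the electrostatic case it is known for analytic data \cite{Gr96}, for exponentially small perturbations of them \cite{HI}, and for Penrose stable data \cite{HKR}.

\bigskip

Two-stream instabilities \cite{Pen,GS} obstruct both limits. For the quasineutral limit of Vlasov--Poisson this was observed by Grenier \cite{Gr99}. It was proved in dimension one, in negative Sobolev norms, by Han-Kwan and Hauray \cite{HKH}. For Vlasov--Maxwell, Han-Kwan and Nguyen \cite{HKN} showed that perturbations of size $\e^p$ of an unstable equilibrium can become of order one. This takes a time $O(|\log\e|)$ for \eqref{cl}, and a time $O(\e|\log\e|)$ for \eqref{qn}, where the deviation is measured in $L^2$. They assume the $\delta$-condition $\mu>0$, $|\nabla\mu|\le C(1+|v|)\mu$. For Vlasov--Poisson, this condition and the smoothness of $\mu$ were removed by Baradat \cite{Bar} and by Baradat, Ertzbischoff and Han-Kwan \cite{BEH}. Stable equilibria of \eqref{cl} are studied in \cite{HKNR}.

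These instability theorems follow the solution only until it leaves a neighbourhood of the equilibrium. They do not exclude that it returns immediately afterwards. In the quasineutral limit the instability would then be an initial layer, and $f_\e(t)$ would converge to the expected limit for every $t>0$. In this paper we sharpen the results of \cite{HKN} and study what happens after the escape.

\section{Main results}

Write $\jb v=1+|v|$ and fix integers $n\ge5$ and $m\ge8$, as large as desired. An \emph{equilibrium} is a function $\mu\ge0$ in $C^{n+1}(\R^3)$ such that $|\p^\alpha\mu|\le C\jb v^{-m}$ for $|\alpha|\le n+1$. As in \cite{HKN}, it is normalized by $\int\mu\,dv=1$ and $\int\hat v\mu\,dv=0$ for all $\e$. We measure perturbations by
$$\mathcal N(f,E,B)=\sum_{|\alpha|\le n}\|\jb v^m\p^\alpha(f-\mu)\|_{L^\infty}+\|(E,B)\|_{C^n},$$
where the derivatives are in position and momentum. The Penrose function is
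$$D(\lambda,k)=1+\int\frac{\mu(v)\,dv}{(\lambda+ik\cdot v)^2},\qquad \Re\lambda>0,\quad k\in\R^3 .$$
Its zeros are called \emph{unstable roots}. They satisfy $k\neq0$ and $\Re\lambda\le1$. An integration by parts gives $|D-1|\le C/(|k|\Re\lambda)$, and $D\to1$ as $|\Im\lambda|\to\infty$ with $k$ bounded. Hence the roots with $\Re\lambda\geq\delta>0$ form a compact set.

\begin{definition}
A vector $k\ne0$ is \emph{admissible} if there is no slab $\{c<k\cdot v<c'\}$ on which $k\cdot\nabla\mu$ vanishes identically.
\end{definition}

If $\mu$ is analytic, every $k$ is admissible. If $\mu>0$, admissible vectors are dense; see Section \ref{s4}.

\begin{theorem}[Irreversible instability in the classical limit]\label{T1}
Let $\mu$ be an equilibrium having unstable roots with $k\in2\pi\Z^3$. Let $(\lambda_0,k_0)$ be one of these with $\Re\lambda_0$ maximal. There are constants $\e_0,\theta,C,s_1>0$, a function $\varphi\in C_c^\infty(\R^3)$ and rates $\sigma_\e\to\Re\lambda_0$ with the following property. For every $\e\in(0,\e_0]$, system \eqref{cl} has a classical solution, defined for all $s\in\R$ and with $f\ge0$, such that:
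\begin{itemize}
\item[(i)] $\mathcal N(f,E,B)(s)\le Ce^{\sigma_\e s}$ for all $s\le0$.
\item[(ii)] At $s=0$ we have $|\iint\varphi(v)(f-\mu)\,dy\,dv|\ge\theta$, and the Fourier coefficients of $\rho$, $j$ and $E$ at frequency $k_0$ have modulus at least $\theta$.
\item[(iii)] If $k_0$ is admissible, then $\|f(s)-\mu\|_{L^\infty}\ge\theta$ for all $s\ge s_1$.
\end{itemize}
\end{theorem}

\begin{remark}
Start this solution at time $-\sigma_\e^{-1}\log(C/\delta)$. A perturbation of size $\delta$ then becomes of order one, in every negative Sobolev norm, in time $\sigma_\e^{-1}\log(1/\delta)+O(1)$. The main theorem of \cite{HKN} is the case $\delta=\e^p$. Here $\delta$ is unrelated to $\e$, the lower bound does not depend on $p$, the $\delta$-condition is not needed, and the solution is global. To our knowledge, (iii) has no counterpart in earlier work, even for Vlasov--Poisson.
\end{remark}

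In the quasineutral limit all real frequencies are available. Let $\sigma_*$ be the supremum of $\Re\lambda$ over all unstable roots. The sharp Penrose condition of \cite{HKN} guarantees that such roots exist.

\begin{theorem}[Invalidity of the quasineutral limit at all times]\label{T2}
Let $\mu$ be an equilibrium with an unstable root, and let $0<\sigma<\sigma_*$. There are $\e_0,\theta,C,s_1>0$ and $\varphi\in C_c^\infty(\R^3)$ with the following property. For every $\e\in(0,\e_0]$ and every $t_\e\ge0$, system \eqref{qn} has a global classical solution with $f_\e\ge0$,
$$\mathcal N(f_\e,E_\e,B_\e)(0)\le C\e^{-n-1}e^{-\sigma t_\e/\e},$$
and, at time $t_\e$,
$$\min\Big\{\Big|\iint\varphi(v)(f_\e-\mu)\,dx\,dv\Big|,\ \|\rho_\e-1\|_{L^2},\ \|j_\e\|_{L^2},\ \e\|E_\e\|_{L^2}\Big\}\ge\theta .$$
If $\mu>0$, then in addition $\|f_\e(t)-\mu\|_{L^\infty}\ge\theta$ for all $t\ge t_\e+s_1\e$.
\end{theorem}

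Taking $t_\e$ to be a multiple of $\e|\log\e|$ recovers the second theorem of \cite{HKN}. Taking $t_\e=\sqrt\e$ and $\mu>0$, the data converge faster than any power of $\e$, while uniform convergence fails at every $t>0$.

The strongest form of invalidity would be failure of convergence in the sense of space-time distributions. Our last result shows that this does occur.

\begin{theorem}[Invalidity in the sense of distributions]\label{T3}
There are Schwartz equilibria $\mu\ne\mu_\infty$, with $\mu$ Penrose unstable, and a sequence $\e\to0$ with the following property. For every $t_*\ge0$, system \eqref{qn} has global smooth solutions with $f_\e\ge0$ and $B_\e=0$ such that $\mathcal N(f_\e,E_\e,B_\e)(0)\to0$ for all $n,m$, and
$$f_\e(t)\rightharpoonup\mu\quad\text{for }0\le t\le t_*,\qquad f_\e(t)\rightharpoonup\mu_\infty\quad\text{for all }t>t_*,$$
weakly in $L^2(\T^3\times\R^3)$.
\end{theorem}

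\begin{remark}
For $t_*>0$ the limit is not weakly continuous in time. It therefore solves no Vlasov equation with locally integrable fields, and in particular it does not solve the kinetic eMHD system. The proof produces a solution of the one-dimensional Vlasov--Poisson system which emerges from one equilibrium and is then Landau damped to another. By scaling, the same conclusion holds for the quasineutral limit of Vlasov--Poisson.
\end{remark}

\begin{remark}
One may conjecture that convergence in distributions can fail near \emph{every} unstable equilibrium. We do not prove this. The bound in $L^\infty$ of Theorem \ref{T2} does not exclude a return in $L^2$, and the profile in Theorem \ref{T3} is specially built. Also, the homogeneous part of the data in Theorem \ref{T3} depends on $\e$, in order to compensate for relativistic corrections, and we claim no rate for its convergence.
\end{remark}

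The three theorems are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

\section{Instability in the classical limit}\label{s3}

Fix an unstable root $(\lambda_0,k_0)$, with $k_0\in\R^3$, such that
\begin{equation}\label{NR}
D(\Lambda,\ell k_0)\ne0\qquad\text{for all }\ell\in\Z\text{ and }\Re\Lambda\ge2\Re\lambda_0 .
\end{equation}
Theorem \ref{T1} is the case $k=k_0$ of the following statement.

\begin{proposition}\label{P}
For $(\e,k)$ close to $(0,k_0)$ with $\e>0$, system \eqref{cl} has a global solution with $f\geq0$ which depends on $y$ only through $k\cdot y$ modulo $2\pi$. It satisfies (i)--(iii) with uniform constants, and its rate tends to $\Re\lambda_0$ as $(\e,k)\to(0,k_0)$. In (ii), the frequency is $k$ and the integral in $y$ is an average.
\end{proposition}

Throughout the section, $e=k/|k|$, $x=e\cdot y\in\R/L\Z$ with $L=2\pi/|k|$, and $\av\cdot$ is the average in $x$. The subscripts $\parallel$ and $\perp$ refer to $e$. Constants are uniform in $(\e,k)$ unless stated otherwise.

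\subsection{Solutions emerging from the equilibrium}\label{s31}

We replace the finite expansion of \cite{Gr00,HKN} by a convergent series, in the spirit of \cite{GN}. Positivity comes from a multiphase description, as in \cite{Gr96,Bar,BEH}.

\medskip\noindent\emph{The growing mode.}
Consider a current $je^{\Lambda s+i\xi\cdot y}$ with $\Re\Lambda>0$ and $\xi=\ell k$. The Amp\`ere and Faraday equations have a unique solution of the same form, with amplitudes
\begin{equation}\label{max}
E_\parallel=-\frac{j_\parallel}\Lambda,\qquad E_\perp=-\frac{\e^2\Lambda j_\perp}{\e^2\Lambda^2+|\xi|^2},\qquad B=\frac{i\e\,\xi\times j}{\e^2\Lambda^2+|\xi|^2}.
\end{equation}
Since the Maxwell operator is skew-adjoint, $|(E,B)|\le|j|/\Re\Lambda$. For each $\ell$ these formulas extend continuously to $\e=0$, a value which we allow in this subsection. Define the $3\times3$ matrix
$$\mathbb D(\Lambda,\xi)j=j+\int\hat v\,\frac{(E+\e\hat v\times B)\cdot\nabla\mu}{\Lambda+i\xi\cdot\hat v}\,dv .$$
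Then $|\mathbb D-I|\le C(\Re\Lambda)^{-2}$. For $\e=0$ and $\xi\ne0$, the matrix is the identity on $e^\perp$, and an integration by parts gives $(\mathbb Dj)_\parallel=D(\Lambda,\xi)j_\parallel$. For $\e=0$ and $\xi=0$, it equals $D(\Lambda,0)I$.

By Hurwitz's theorem, $\det\mathbb D(\cdot,k)$ has a zero $\lambda$ which tends to $\lambda_0$ as $(\e,k)\to(0,k_0)$. The limiting kernel is a line transverse to $e^\perp$. We can thus choose $\mathsf j\in\ker\mathbb D(\lambda,k)$ with $e\cdot\mathsf j=-\lambda$, and $\mathsf j$ converges as well. Put $\sigma=\Re\lambda$.

\medskip\noindent\emph{The series.}
Let $Z=e^{\lambda s+ik\cdot y}$, and let $\mathcal A$ be the Banach algebra of series $\sum_{\alpha+\beta\ge1}g_{\alpha\beta}Z^\alpha\bar Z^\beta$ with summable coefficients. A monomial of degree $d=\alpha+\beta$ has time exponent $\Lambda=\alpha\lambda+\beta\bar\lambda$ and frequency $\ell k$, where $\ell=\alpha-\beta$. Thus $\Re\Lambda=d\sigma$ and $|\ell|\le d$. The matrices $\mathbb D(\Lambda,\ell k)^{-1}$ are uniformly bounded for $d\ge2$. For large $d$ this follows from $|\mathbb D-I|\le Cd^{-2}$, and for the finitely many other monomials from \eqref{NR} and continuity.

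On $|\Im v|\le1/2$, the functions $\e\hat v$ and $\nabla\hat v$ are holomorphic and bounded uniformly in $\e\le1$. So on a fixed thinner strip we have $\Re(\Lambda+i\ell k\cdot\hat v)\ge d\sigma/2$. Let $\mathcal A_v$ be defined like $\mathcal A$, with coefficients that are bounded holomorphic functions on this strip. With $\mathcal T=\p_s+\hat v\cdot\nabla_y$, both $\mathcal T^{-1}$ and $\mathcal T^{-1}\nabla_y$ are bounded on $\mathcal A_v$.

Set $q(v,u)=\int_0^1(\widehat{v+\vartheta u}-\hat v)\cdot u\,d\vartheta$. This function is holomorphic and uniformly $O(|u|^2)$ for small complex $u$. Since $\hat v$ is a gradient, $\nabla_uq=\widehat{v+u}-\hat v$. Given a small $j\in\mathcal A^3$, define $(E,B)$ term by term by \eqref{max}. By contraction, the equation
\begin{equation}\label{u}
u=\mathcal T^{-1}(E+\e\hat v\times B)-\mathcal T^{-1}\nabla_y\,q(v,u)
\end{equation}
has a unique small solution $u\in\mathcal A_v^3$, which is analytic in $j$. We then impose
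\begin{equation}\label{j}
j=\int_{\R^3}\widehat{v+u}\,\det(I+\nabla_vu)\,\mu(v)\,dv .
\end{equation}
The right side is analytic in $j$ by Cauchy's estimates, and its part linear in $u$ is $-\int\hat v\,(u\cdot\nabla\mu)\,dv$. So \eqref{j} reads $\mathbb Dj=N(j)$, where $N(j)=O(\|j\|^2)$ contains only monomials of degree at least $2$. For a small fixed $\delta_1>0$, a second contraction solves
$$j=\delta_1(\mathsf jZ+\bar{\mathsf j}\bar Z)+\mathbb D^{-1}N(j).$$
The solution is real by uniqueness. Each coefficient is determined by those of lower degree, so it converges as $(\e,k)\to(0,k_0)$. For $s\le-1$, all derivatives of $u,E,B$ in $(y,v)$ are $O(\delta_1e^{\sigma s})$, and they converge locally uniformly in the same limit.

\medskip\noindent\emph{The distribution function.}
The curl of \eqref{u} and Faraday's law give $\mathcal T(\nabla\times u+\e B)=0$, so $\nabla\times u=-\e B$. With $\mathsf w=\widehat{v+u}-\hat v$ we have $\nabla_yq=(\mathsf w\cdot\nabla_y)u+\mathsf w\times(\nabla\times u)$. Hence \eqref{u} becomes
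$$\p_su+\widehat{v+u}\cdot\nabla_yu=E+\e\,\widehat{v+u}\times B .$$
This says that the graphs $y\mapsto v+u(s,y,v)$ are transported by the characteristics. Since $\nabla_vu$ is small, the formula
$$f\big(s,y,v+u(s,y,v)\big)=\mu(v)$$
defines a non-negative solution of the Vlasov equation. Its current is \eqref{j}. The quantity $\nabla\cdot E-\rho+1$ is constant in time and vanishes at $-\infty$, so \eqref{cl} holds. We move the origin of time to $s=-1$. This proves (i).

Before this translation, $e\cdot E=\delta_1(Z+\bar Z)+O(\delta_1^2)$ in $\mathcal A$. Together with Gauss's law and the expansion of $j$, this gives the bounds on the Fourier coefficients in (ii). Since $f$ decays uniformly in $v$, the bound on $\rho$ implies $\av{\int(f-\mu)^2dv}\ge c>0$ at time $0$. Conservation of the $L^2$ norm gives
\begin{equation}\label{cas}
2\av{\int\mu(\mu-f)\,dv}=\av{\int(f-\mu)^2\,dv}\ge c .
\end{equation}
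Any $\varphi\in C_c^\infty$ close enough to $\mu$ in $L^2$ completes the proof of (ii).

\subsection{Global existence}\label{s32}

The argument is a variant of that of Glassey and Schaeffer \cite{GSc}. Rotate the axes so that $e=e_1$, continuously in $k$. Then $B_1=0$. Let $a=-\int_{-\infty}^sE\,ds'$, so that $\e B=\nabla\times a$. The quantity $v_\perp+a_\perp$ is constant along characteristics. The energy and the momentum
\begin{equation}\label{cons}
\av{\int K(v)f\,dv+\frac{|E|^2+|B|^2}2},\qquad \av{\int vf\,dv+\e E\times B+a}
\end{equation}
are conserved, where $K(v)=\e^{-2}(\sqrt{1+\e^2|v|^2}-1)\ge c\min(|v|^2,|v|/\e)$. Using also $\|\p_xE_1\|_{L^1}\le2L$, we obtain at all times and for all $R>0$
\begin{equation}\label{apr}
\av{\int_{|v|>R}|v|f\,dv}\le C\Big(\frac1R+\e\Big),\qquad \|a_\perp-\av{a_\perp}\|_{L^\infty}\le C\e,\qquad \|a_\perp\|_{L^\infty}+\|E_1\|_{L^\infty}\le C .
\end{equation}

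For $s\ge0$, let $P(s)=1+\int_0^s(\|E\|_{L^\infty}+\|B\|_{L^\infty})\,ds'$. Following the characteristics back to time $0$ gives
\begin{equation}\label{dec}
f\le C\big(1+(|v_1|-P)_++|v_\perp|\big)^{-m},
\end{equation}
so $|j_\perp|\le CP$. The fields $F_\pm=E_\perp\pm B\times e_1$ solve $\mathcal T_\pm F_\pm=-j_\perp$, where $\mathcal T_\pm=\p_s\pm\e^{-1}\p_x$. Thus $P'\le C+C\int_0^sP$. It follows that $P,E,B,\rho,j$ are bounded on bounded time intervals, uniformly in $(\e,k)$.

Next let $\Phi_\pm=\hat v_\perp/(\pm\e^{-1}-\hat v_1)$, which satisfies $|\Phi_\pm|+|\nabla\Phi_\pm|\le C_\e\jb v^2$. The Vlasov equation gives
$$\mathcal T_\pm\Big(\p_xF_\pm+\int\Phi_\pm f\,dv\Big)=\int f\,(E+\e\hat v\times B)\cdot\nabla_v\Phi_\pm\,dv .$$
With $\p_xE_1=\rho-1$, this shows that for fixed $\e$ the fields stay Lipschitz. The first derivatives of $f$ then stay bounded with weight $\jb v^m$. Differentiating the last identity and the Vlasov equation bounds the higher derivatives one after the other. The local smooth solution of the classical Cauchy theory \cite{Asa,Deg} is therefore global.

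\subsection{Two lemmas on twist flows}

For $p\in\R^2$, the cylinder $\{v_\perp+a_\perp=p\}$ is invariant. In the coordinates $(x,v_1)$, the characteristics on it are
$$\dot x=\p_{v_1}H,\qquad \dot v_1=-\p_xH+\av{E_1},\qquad H=K(v_1,p-a_\perp)+\phi,$$
where $-\p_x\phi=E_1-\av{E_1}$. Note that $\p_{v_1}^2H>0$.

Define the \emph{label} $\psi_p(s,x,v_1)$ as the limit of $v_1$ along the characteristic as time tends to $-\infty$. Then $f=\mu(\psi_p,p)$ on the cylinder. The curves $\Gamma_s^c=\{\psi_p(s)=c\}$ are transported by the flow, and they are graphs for $s\le0$. The area below $\Gamma^c_s$ changes at the rate $L\av{E_1}$, so
\begin{equation}\label{area}
\min_{\Gamma^c_s}v_1\le\frac1L\oint_{\Gamma_s^c}v_1\,dx=c-\av{a_1}\le\max_{\Gamma^c_s}v_1 .
\end{equation}

The first lemma says that the overturning of two such curves cannot be undone. It is a form of Birkhoff's twist argument \cite{Bir}. For other uses of twisting in wandering and filamentation results, see \cite{Nad,DEJ,Tae}.

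\begin{lemma}\label{twist}
Let $c<c'$. Suppose that a point of $\Gamma^c_{s_0}$ lies vertically above a point of $\Gamma^{c'}_{s_0}$. Then there is no $s\ge s_0$ for which
\begin{equation}\label{sep}
\max_{\Gamma_s^c}v_1<\min_{\Gamma_s^{c'}}v_1 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $s_-<s_0$ so negative that \eqref{sep} holds at $s_-$, and lift the curves to the plane. For trajectories $z$ on $\Gamma^c$ and $z'$ on $\Gamma^{c'}$, let $\Theta$ be the continuous argument of $z'-z$ with $\Theta(s_-)\in(0,\pi)$. Since $\p_{v_1}^2H>0$, we have $\dot\Theta<0$ whenever $z'-z$ is vertical. So $\Theta$ crosses $\frac\pi2+\pi\Z$ only downwards. For the pair in the hypothesis, $\Theta(s_0)\in-\frac\pi2+2\pi\Z$. Hence $\Theta(s)\le-\frac\pi2$ for this pair and all $s\ge s_0$.

Suppose that \eqref{sep} holds at such a time $s$. The set of pairs is connected, so $\Theta(s)\in(0,\pi)+2\pi N$ with the same integer $N$ for all pairs. If $z'$ is translated by many periods, it stays to the right of $z$ during $[s_-,s]$, and then $|\Theta|<\frac\pi2$. Thus $N=0$, a contradiction.
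\end{proof}

The second lemma says that overturning must occur. It adapts Hopf's rigidity argument \cite{Hopf}, which was extended to Newton equations in \cite{BP,Bia}. No decay of the field in the future is assumed.

\begin{lemma}\label{hopf}
Let the scalar field $E$ and $\p_xE$ be continuous on $\R\times\R/L\Z$. Assume that
$$\av E=0,\qquad \sup_s\big(\|\p_xE\|_{L^1}+\|\p_sE\|_{L^1}\big)<\infty,\qquad \lim_{s\to-\infty}\|E(s)\|_{L^2}=0 .$$
Let $\psi\in C^1$ be constant along the flow $\dot x=v$, $\dot v=E$, with $\nabla_{x,v}\psi$ nowhere zero. If $\p_v\psi\ge0$ everywhere, then $E\equiv0$.
\end{lemma}

\begin{proof}
Along trajectories, $\frac d{ds}\p_v\psi=-\p_x\psi$ and $\frac d{ds}\p_x\psi=-\p_xE\,\p_v\psi$. At a zero, $\p_v\psi$ would therefore change sign, so $\p_v\psi>0$. The continuous function $w=-\p_x\psi/\p_v\psi$ solves, along trajectories and hence in distributions,
\begin{equation}\label{ric}
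\p_sw+v\p_xw+\p_v(Ew)+w^2=\p_xE .
\end{equation}
Take $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=1$. Set $J=\iint\zeta(v/R)^2w\,dx\,dv$ and $I=\iint\zeta(v/R)^2w^2\,dx\,dv$. Then
$$J'=-I+\frac2R\iint(\zeta\zeta')(v/R)\,Ew\,dx\,dv\le-\frac I2+\frac CR\|E\|_{L^2}^2,\qquad J^2\le CRI .$$
Thus $RJ'\le-cJ^2+C\|E\|_{L^2}^2$. Since $J$ blows up neither forwards nor backwards in time,
$$-C\sup_{s'\ge s}\|E(s')\|_{L^2}\le J(s)\le C\sup_{s'\le s}\|E(s')\|_{L^2},$$
with $C$ independent of $R$. Integrating the inequality for $J'$ and letting $R\to\infty$, we get
\begin{equation}\label{w2}
\int_{-S}^S\iint w^2\,dx\,dv\,ds\le C\sup_{|s|\ge S}\|E(s)\|_{L^2}.
\end{equation}
As $E$ is bounded, $w$ is square integrable in $(s,x,v)$. The time translates of $E$ are precompact in $C_{\rm loc}(\R;L^2)$. By \eqref{ric}, any limit of them at $+\infty$ is independent of $x$, hence zero. So $\|E(s)\|_{L^2}\to0$ as $s\to+\infty$ as well. Now \eqref{w2} gives $w=0$, and \eqref{ric} gives $E=0$.
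\end{proof}

\subsection{The solution does not return}\label{s34}

Let $k_0$ be admissible, and suppose that (iii) fails for every choice of the constants. Then along a sequence $(\e,k)\to(0,k_0)$ there are times $s^\dagger\to\infty$ with $\|f(s^\dagger)-\mu\|_{L^\infty}\to0$.

We first pass to the limit. We have $\p_xE_1=\rho-1$ and $\p_sE_1=-j_1$, so by Section \ref{s32} the field $E_1$ is uniformly Lipschitz on bounded time intervals. Along a subsequence it converges locally uniformly to a field $E^*$. For $s\le0$, this is the nonzero field built in Section \ref{s31} for $\e=0$.

Since $\e B\to0$ and $a_\perp$ is bounded, the planar characteristics converge to those of $\dot x=v_1$, $\dot v_1=E^*$. Hence $\psi_p$ converges locally uniformly to the label $\psi^*$ of this flow. By \eqref{dec} and dominated convergence, $g^*=\int\mu(\psi^*,p)\,dp$ solves the Vlasov equation with field $E^*$, and
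$$\p_xE^*=\int g^*dv_1-1,\qquad \p_sE^*=-\int v_1g^*dv_1 .$$
Both right sides are continuous, and they are bounded in $L^1$ by \eqref{apr}. These equations also give $\av{E^*}''=-\av{E^*}$. As $E^*$ vanishes at $-\infty$, we get $\av{E^*}=0$. The flow is $C^1$, so $\psi^*$ is $C^1$ with nowhere vanishing gradient.

Lemma \ref{hopf} now provides $s_0,x_0$ and $r<r'$ with $\psi^*(s_0,x_0,r)>\psi^*(s_0,x_0,r')$. By admissibility, there are $p$ and $c<c'$, strictly between these two values, such that $\mu_p=\mu(\cdot,p)$ has nonzero derivative at $c$ and $c'$. Far enough along the sequence, $\psi_p(s_0,x_0,r)>c'$ and $\psi_p(s_0,x_0,r')<c$. By the intermediate value theorem, the hypothesis of Lemma \ref{twist} holds.

Now consider the time $s^\dagger$. By \eqref{apr}, $\av{\int v(f-\mu)\,dv}\to0$. Conservation of momentum gives $\av a\to0$, and so $\|a_\perp\|_{L^\infty}\to0$. Comparing $f$ with $\mu$ on $\Gamma^c_{s^\dagger}$, we find that $\mu_p(v_1)\to\mu_p(c)$ uniformly on this curve. By \eqref{area}, the range of $v_1$ on the curve is an interval containing $c+o(1)$. As $\mu_p'(c)\ne0$, this interval shrinks to $\{c\}$. The same holds for $c'$. Thus \eqref{sep} eventually holds at $s^\dagger$, contradicting Lemma \ref{twist}. This proves Proposition \ref{P} and Theorem \ref{T1}. \qed

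\section{Invalidity of the quasineutral limit}\label{s4}

We first check that admissible vectors are dense when $\mu>0$. For rationals $c<c'$, the set of $k\neq0$ such that $k\cdot\nabla\mu=0$ on $\{c<k\cdot v<c'\}$ is closed in $\R^3\setminus\{0\}$. Suppose that it has an interior point $k$. At each $v$ in the corresponding slab, $k'\cdot\nabla\mu(v)=0$ for all $k'$ near $k$. So $\mu$ is constant on the slab, which is impossible for a positive integrable function. Baire's theorem gives the claim.

To prove Theorem \ref{T2}, choose an unstable root with $\Re\lambda_0>\max(\sigma,\sigma_*/2)$. Then \eqref{NR} holds. Roots persist under small changes of $k_0$, so we may take $k_0$ admissible if $\mu>0$. Choose $k_\e\in2\pi\e\Z^3$ with $k_\e\to k_0$. Let $(f,E,B)$ be given by Proposition \ref{P} for the parameters $(\e,k_\e)$, and set
$$(f_\e,\e E_\e,B_\e)(t,x)=(f,E,B)\Big(\frac{t-t_\e}\e,\frac x\e\Big).$$
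This is a solution of \eqref{qn} on $\T^3$. Its three required properties follow from (i), (ii) and (iii). \qed

\section{Invalidity in the sense of distributions}\label{s5}

We shall design an equilibrium with three weakly unstable resonant waves, whose amplitudes obey a system of ODEs with a homoclinic orbit. The dispersion relation will be very degenerate. This makes the amplitudes so small that the whole pulse lies in the perturbative regime of Landau damping.

In this section $x\in\R/2\pi\Z$, and $v\in\R$ is the first component of the momentum. The transverse momentum $w$ is a parameter in the unit disc, and $\mathfrak m(w)$ is a smooth radial probability density supported there. Given an even profile $\nu(v)$, we study, for $s\in\R$,
\begin{equation}\label{model}
\p_sg+(v+\omega)\p_xg+E\p_vg=0,\qquad \p_xE=\varrho:=\iint(g-\nu)\,\mathfrak m\,dv\,dw,\qquad \av E=0 .
\end{equation}
The given function $\omega(s,v,w)$ is odd in $v$ and will carry the relativistic correction. For $\omega=0$ this is the Vlasov--Poisson system.

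\subsection{Nonlinear estimates}

A subscript $k\in\Z$ denotes a Fourier coefficient in $x$, and a tilde denotes the Fourier transform in $v$. Set $G(\eta)=\eta\tilde\nu(\eta)$. This function is real and odd, and we assume $|G(\eta)|\le Ce^{-|\eta|}$. Write $g=\nu+h(s,x-sv,v,w)$. Solutions of \eqref{model} with $h\to0$ at $-\infty$ are given by
\begin{equation}\label{duh}
h=\mathcal L\varrho+\mathcal B(\varrho,h)+\mathcal Ph,\qquad \varrho_k(s)=(\tr h)_k(s):=\int\tilde h_k(s,ks)\,\mathfrak m\,dw .
\end{equation}
Here $\mathcal Ph=-\int_{-\infty}^s\omega\,\p_xh\,dr$, the function $\mathcal L\varrho$ has no zero mode, and
\begin{align*}
(\widetilde{\mathcal L\varrho})_k(s,\eta)&=-\int_{-\infty}^s\frac{\varrho_k(r)}k\,G(\eta-kr)\,dr,\\
\widetilde{\mathcal B(\varrho,h)}_k(s,\eta)&=-\sum_{\ell\ne0}\int_{-\infty}^s\frac{\varrho_\ell(r)}\ell\,(\eta-kr)\,\tilde h_{k-\ell}(r,\eta-\ell r)\,dr .
\end{align*}

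We use a decreasing radius of analyticity, as in the proofs of Landau damping \cite{MV,BMM,GNR}. Let $0<\gamma\le1$ and $\tau=\gamma s$, and define
\begin{gather*}
z(\tau)=\frac1{24}\Big(1+\int_\tau^\infty\jb{\tau'}^{-3/2}d\tau'\Big),\\
A_s(k,\eta)=(1+|k|+\gamma|\eta|)^4e^{z(\tau)(|k|+\gamma|\eta|)},\qquad W_k(s)=\jb\tau A_s(k,ks).
\end{gather*}
As a function of $\tau$, the weight $W_k$ does not depend on $\gamma$. Since $z\le\frac5{24}$ and $z(\tau)\jb\tau$ is $\frac14$-Lipschitz,
\begin{equation}\label{mod}
A_s(k,\eta+\xi)\le Ce^{|\xi|/3}A_s(k,\eta),\quad W_k(s+r)\le Ce^{\gamma|kr|/3}W_k(s),\quad W_{\ell+\ell'}\le W_\ell W_{\ell'},
\end{equation}
where $k\neq0$ in the second bound. Let $X$ and $Y$ be the spaces with continuous Fourier transforms and finite norms
$$\|\varrho\|_X=\sup_{k\ne0,\,s}W_k|\varrho_k|,\qquad \|h\|_Y=\sup_{k,\eta,s,w}A_s|\tilde h_k(s,\eta)|+\sup_{k\ne0,\,s,w}W_k|\tilde h_k(s,ks)| .$$
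We restrict to real $\varrho$ which are even in $x$ with mean zero, and to real $h$ which are even in $(x,v)$ and radial in $w$. We take $\omega$ radial in $w$, so that these symmetries are preserved. In particular $\varrho_{-k}=\varrho_k\in\R$. Finally, put
$$|\omega|_*=\sup_{s,w}\ \jb s^{3/2}\int|\tilde\omega(s,\xi,w)|\,e^{|\xi|/3}\,d\xi .$$

\begin{lemma}\label{LD}
With $C$ independent of $\gamma$,
$$\|\mathcal L\varrho\|_Y\le C\|\varrho\|_X,\qquad \|\mathcal B(\varrho,h)\|_Y\le C\gamma^{-2}\|\varrho\|_X\|h\|_Y,\qquad \|\mathcal Ph\|_Y\le C\gamma^{-1}|\omega|_*\|h\|_Y .$$
\end{lemma}

\begin{proof}
The first bound follows from \eqref{mod} and from $A_s\le A_r$ for $r\le s$. For the others, let $N=|k|+\gamma|\eta|$ and
$$\mathcal E=A_s(k,\eta)/A_r(k,\eta)=e^{-(z(\gamma r)-z(\gamma s))N}.$$
Integrating $\p_r\mathcal E$ gives
\begin{equation}\label{CK}
\int_{-\infty}^s\gamma N\jb{\gamma r}^{-3/2}\,\mathcal E\,dr\le24 .
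\end{equation}
Hence $A_s|(\widetilde{\mathcal Ph})_k|\le C\gamma^{-1}|\omega|_*\|h\|_Y|k|/N$ for $k\ne0$. At $\eta=ks$ we have $|k|/N=\jb\tau^{-1}$, so the third bound follows.

For $\mathcal B$, rescaling $s,r,\eta$ produces the factor $\gamma^{-2}$ and reduces us to $\gamma=1$. Put $P_1=1+|\ell|\jb r$ and $P_2=1+|k-\ell|+|\eta-\ell r|$. Then
$$A_s(k,\eta)\le C\mathcal E\,A_r(\ell,\ell r)\,A_r(k-\ell,\eta-\ell r)\,(P_1^{-4}+P_2^{-4}).$$
It suffices to show that
\begin{equation}\label{I}
\mathcal I=\sum_{\ell\ne0}\int_{-\infty}^s\frac{|\eta-kr|}{\jb r}\,\mathcal E\,(P_1^{-4}+P_2^{-4})\,dr
\end{equation}
is bounded, and that $\jb s\mathcal I$ is bounded when $\eta=ks$ and $k\neq0$. Note that $\sum_{\ell\neq0}\int_\R(P_1^{-3}+P_2^{-3})\,dr\le C$. For the first claim, use $|\eta-kr|\le N\jb r$ and \eqref{CK} in the term with $P_1$, and $|\eta-kr|\le P_2\jb r$ in the term with $P_2$.

For the second claim, let $\eta=ks$ and $u=|k|(s-r)$. It is enough to prove that
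$$\mathcal K:=\jb s\jb r^{-1}u\,\mathcal E\le C\min(P_1,P_2).$$
\begin{itemize}
\item Let $u\le\jb s/4$. Then $\jb r\ge\frac34\jb s$, so $\mathcal K\le\frac43u$ and $u\le\jb r/3\le P_1$. Moreover $ks-\ell r=k(s-r)+(k-\ell)r$. This gives $P_2\ge u$ if $\ell=k$, and $P_2\ge\jb r-u\ge u$ otherwise.
\item Let $u\ge\jb s/4$ and $s-r\le\jb s$. Then $-\log\mathcal E\ge cu\jb s^{-1/2}\ge c'\sqrt u$, so $\mathcal K\le4u^2e^{-c'\sqrt u}\le C$.
\item Let $s-r\ge\jb s$. Then $-\log\mathcal E\ge c|k|\jb s^{1/2}$ and $u\le|k|\jb s\jb r$, so again $\mathcal K\le C$.\qedhere
\end{itemize}
\end{proof}

If $\gamma^{-2}\|\varrho\|_X$ and $\gamma^{-1}|\omega|_*$ are small, the first equation of \eqref{duh} is solved by the series $h=\sum_{N\ge0}(\mathcal B(\varrho,\cdot)+\mathcal P)^N\mathcal L\varrho$. The second equation becomes
\begin{equation}\label{eq}
\mathcal D\varrho=\mathcal Q(\varrho)+\mathcal R(\varrho),\qquad \|\mathcal R(\varrho)\|_X\le C\gamma^{-4}\|\varrho\|_X^3+C\gamma^{-1}|\omega|_*\|\varrho\|_X .
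\end{equation}
Since $\mathcal R$ is a power series, its differential obeys the corresponding bound. On the modes $\pm k$, with $k\ge1$, the operator $\mathcal D=I-\tr\mathcal L$ is the convolution in time with Laplace symbol
$$D_k(\lambda)=1+k^{-2}\chi(\lambda/k),\qquad \chi(\lambda)=\chi_\nu(\lambda)=\int_0^\infty G(r)e^{-\lambda r}dr .$$
The function $\chi$ is holomorphic for $\Re\lambda>-1$, and it equals $\int\nu\,(\lambda+iv)^{-2}dv$ for $\Re\lambda>0$. The quadratic term $\mathcal Q(\varrho)=\tr\mathcal B(\varrho,\mathcal L\varrho)$ is
\begin{equation}\label{Q}
\mathcal Q(\varrho)_k(s)=\sum_{\substack{\ell+\ell'=k\\ \ell\ell'\neq0}}\frac k{\ell\ell'}\iint_{\R_+^2}r_1G(kr_1+\ell'r_2)\,\varrho_\ell(s-r_1)\,\varrho_{\ell'}(s-r_1-r_2)\,dr_1dr_2 .
\end{equation}

\subsection{Choice of the equilibrium}

Let $M(v)=e^{-\cosh v}$, and let $\mathcal V$ be the space of even real polynomials multiplied by $M$. These functions and their dilates $M(v/R)$, $R\geq1$, are holomorphic and rapidly decreasing on $|\Im v|\le\frac32$. So the assumption on $G$ holds for them, and $\chi(\lambda)=O(1/\jb\lambda)$ on $\Re\lambda\ge-\frac12$. For $b=(b_1,b_2)$ in a small fixed disc of $\R^2$, set
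\begin{gather*}
p_b(\zeta)=1-\zeta^2+b_1\zeta+ib_2,\qquad c_1=-\tfrac34,\qquad c_2=-3,\\
\Pi_1(\xi)=\gamma^2p_b(\xi/\gamma)(\xi+\sqrt\gamma)^6,\qquad \Pi_2(\xi)=\gamma^2p_0(\xi/\gamma)(\xi+\sqrt\gamma)^6 .
\end{gather*}
Both $\Pi_1$ and $\Pi_2$ tend to $-\xi^8$ as $\gamma\to0$. All limits $\gamma\to0$ below are uniform in $b$.

\begin{lemma}\label{prof}
There are $R,\delta_0>0$ and, for small $\gamma$, positive profiles $\nu_{\gamma,b}$ with the following properties. They have the same mass $\bar\rho$ and lie in a fixed finite-dimensional affine subspace of $RM(\cdot/R)+\mathcal V$. They are continuous in $b$ and converge as $\gamma\to0$. On a fixed disc around $\xi=0$,
$$D_1(i+\xi)=H_1(\xi)\Pi_1(\xi),\qquad D_2(\xi)=H_2(\xi)\Pi_2(\xi),$$
where $H_k$ converges to a holomorphic function without zeros and $H_k(0)\to c_k$. Outside these discs and the conjugate disc for $D_1$, we have $|D_k|\ge c>0$ on $|\Re\lambda|\le\delta_0k$, for all $k\ge1$.
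\end{lemma}

\begin{proof}
\emph{Step 1: prescribing jets.} The space $\mathcal V$ is dense in the even Schwartz functions. Indeed, if an even tempered distribution $\mathsf S$ annihilates $\mathcal V$, then the Fourier transform of $M\mathsf S$ is entire and flat at $0$.

It follows that, for $\nu\in\mathcal V$, we may prescribe at will the mass, a finite real jet of $\chi_\nu$ at $0$, and finite complex jets at finitely many points of $i(0,\infty)$. Otherwise there would be a nontrivial relation $c\,\tilde\nu(0)+\int_0^\infty rT(r)\tilde\nu(r)\,dr=0$, with $T$ a real exponential polynomial. By density, $T=0$ and $c=0$, a contradiction.

\emph{Step 2: the limiting profile.} For the profile $RM(\cdot/R)$, the function $\chi$ is $\chi_M(\lambda/R)$, whose jets stay bounded as $R\to\infty$. Adding a bounded element of a fixed finite-dimensional subspace of $\mathcal V$, we obtain a profile $\nu_0$ with
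\begin{equation}\label{jets}
D_1(i+\xi)=-c_1\xi^8+O(\xi^9),\qquad D_2(\xi)=-c_2\xi^8+O(\xi^9).
\end{equation}
Each element of $\mathcal V$ is $O(M(v/2))$. So we can fix $R$ large enough that $\nu_0\ge M(v/R)$. Positivity survives the small perturbations made below.

By analyticity, the equations $\chi(i\vartheta)=-k^2$, with $\vartheta\ge0$ and $k\ge1$, have finitely many solutions. At each one with $\vartheta_l\notin\{0,1\}$, write $\chi(i\vartheta)+k_l^2\sim a_l(\vartheta-\vartheta_l)^{n_l}$. Choose $\nu_1\in\mathcal V$ such that $\chi_{\nu_1}$ has vanishing $8$-jets at $0$ and $i$, and $\chi_{\nu_1}(i\vartheta_l)=ia_l$. For the profile $\nu_0+\delta\nu_1$, with $\delta\ne0$ real and small, we have near $\vartheta_l$
$$\chi(i\vartheta)+k_l^2=a_l\big[(\vartheta-\vartheta_l)^{n_l}(1+o(1))+i\delta(1+o(1))\big]\ne0 .$$
No new solution appears near $0$ or $1$, by \eqref{jets}, and none appears elsewhere, by compactness. Replace $\nu_0$ by this profile. For small $\delta_0$, the only zeros of the $D_k$ in $|\Re\lambda|\le\delta_0k$ are now $\pm i$ for $k=1$ and $0$ for $k=2$.

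\emph{Step 3: unfolding.} Choose a $24$-dimensional space $\mathcal V_0\subset\mathcal V$ of functions of mass zero, on which the $7$-jets at $0$ and $i$ are coordinates. We seek $\nu_{\gamma,b}\in\nu_0+\mathcal V_0$ such that the remainders of $D_1(i+\cdot)$ modulo $\Pi_1$ and of $D_2$ modulo $\Pi_2$ vanish. This is a real $24\times24$ linear system. By Cauchy's formula it depends continuously on the coefficients of $\Pi_1$ and $\Pi_2$. For $\gamma=0$ it is invertible, with solution $\nu_0$. Hence $\nu_{\gamma,b}$ exists and tends to $\nu_0$. The other assertions follow from \eqref{jets} and uniform convergence.
\end{proof}

From now on $\nu=\nu_{\gamma,b}$. This profile is Penrose unstable, since $D_2(\gamma)=0$.

\subsection{Linear estimates}

Put $\kappa=\gamma^5$. Let $\mathcal Z$ be the space of pairs $(\alpha,\beta)$ of $C^1$ functions of $\tau$, with $\alpha$ complex and $\beta$ real, normed by
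$$\sup_\tau\big[W_1(|\alpha|+|\alpha'|)+W_2(|\beta|+|\beta'|)\big].$$
This space does not depend on $\gamma$. Define $\iota:\mathcal Z\to X$ and $\pi_b:X\to\mathcal Z$ by
\begin{gather*}
\iota(\alpha,\beta)_{\pm1}=2\Re(\alpha e^{is}),\qquad \iota(\alpha,\beta)_{\pm2}=\beta,\qquad \iota(\alpha,\beta)_k=0\quad(|k|\ge3),\\
\pi_bU=\Big(c_1^{-1}p_b(\p_\tau)^{-1}(e^{-is}U_1),\ c_2^{-1}p_0(\p_\tau)^{-1}U_2\Big).
\end{gather*}
The kernel of $p_b(\p_\tau)^{-1}$ and its derivative have finite variation against the weight $e^{3|\tau|/4}$. By \eqref{mod}, $\iota$ and $\pi_b$ are uniformly bounded.

\begin{lemma}\label{res}
The operator $\mathcal D$ is invertible on $X$, and $\|\kappa\mathcal D^{-1}-\iota\pi_b\|\to0$ as $\gamma\to0$. On the modes $|k|\ge3$, $\mathcal D^{-1}$ is uniformly bounded. Moreover,
\begin{equation}\label{echo}
\sup_sW_1\,|G*(\mathcal D^{-1}U)_1|\le C\gamma^{-1/2}\|U\|_X .
\end{equation}
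\end{lemma}

\begin{proof}
Consider a symbol which is holomorphic on $|\Re\lambda|\le c$, vanishes at infinity, and has $L^2$ norm at most $1$ on the two boundary lines. By Plancherel and Cauchy--Schwarz, its kernel has norm at most $C(c-c')^{-1/2}$ in $L^1(e^{c'|s|}ds)$, for $c'<c$. We combine this fact with \eqref{mod}.

For $k\ge3$, we have $1/D_k(k\zeta)-1=O(1/\jb\zeta)$ on $|\Re\zeta|\le\delta_0$. After rescaling time by $k$, this gives the uniform bound.

For $k=1$, let $q$ be the remainder of $1/H_1$ modulo $\Pi_1$. It has degree at most $7$ and bounded coefficients, and $q(0)\to1/c_1$. Subtract from $1/D_1-1$ the function $(q/\Pi_1)(\lambda-i)$ and its conjugate counterpart at $-i$. What remains is holomorphic and uniformly $O(1/\jb\lambda)$ on $|\Re\lambda|\le\delta_0$. So it contributes $O(\kappa)$ to $\kappa\mathcal D^{-1}$. For the subtracted part,
$$\kappa\,\frac{q(\gamma\zeta)}{\Pi_1(\gamma\zeta)}=\frac{q(\gamma\zeta)}{p_b(\zeta)(1+\sqrt\gamma\,\zeta)^6}\longrightarrow\frac1{c_1p_b(\zeta)} .$$
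The left side is $O(1/\jb\zeta)$ on $|\Re\zeta|\le\frac34$, so the convergence holds in $L^2$ on the boundary lines. The kernels therefore converge in $L^1(e^{2|\tau|/3}d\tau)$, as required. The case $k=2$ is the same, with a single cluster of poles at $0$.

Since $G$ is odd, the operator in \eqref{echo} has symbol
$$\frac{\chi(\lambda)-\chi(-\lambda)}{D_1(\lambda)}=1-\frac{D_1(-\lambda)}{D_1(\lambda)} .$$
For $\lambda=\pm i+\xi$ with $\xi$ small and $|\Re\xi|\le3\gamma/4$, both $|D_1(\lambda)|$ and $|D_1(-\lambda)|$ are comparable to $(\gamma+|\xi|)^2(\sqrt\gamma+|\xi|)^6$. So the symbol is $O(1/\jb\lambda)$ on $|\Re\lambda|\le3\gamma/4$, and \eqref{echo} follows.
\end{proof}

\subsection{A heteroclinic solution}

\begin{proposition}\label{het}
Fix $\gamma$ small enough. For every $\omega$ with $|\omega|_*\le\gamma^7$, there are $b$ and a solution $(\varrho,h)\in X\times Y$ of \eqref{duh} with $\nu=\nu_{\gamma,b}$ and $\varrho\ne0$. If $|\omega|_*\to0$ along a sequence, then a subsequence of $(b,\varrho,h)$ converges in norm to such a solution $(b_*,\varrho_*,h_*)$ for $\omega=0$.
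\end{proposition}

\begin{proof}
We seek $\varrho=\kappa V$ with $V=\kappa\mathcal D^{-1}U$, where $U$ lies in a fixed large ball of $X$. Then $V$ is bounded by Lemma \ref{res}. Below, $o(1)$ denotes a map which tends to $0$ with $\gamma$, together with its differential, uniformly on bounded sets and in $(b,\omega)$. For fixed $\gamma$, all maps are continuous in $(b,\omega)$. Since $\kappa\gamma^{-4}=\gamma$ and $\kappa^{-1}\gamma^{-1}|\omega|_*\le\gamma$, equation \eqref{eq} reads
$$U=\mathcal Q(V)+o(1).$$

\emph{Step 1: a uniformly bounded quadratic form.} The modes $|\ell|\ge3$ of $V$ are $O(\kappa)$, so they contribute $O(\kappa\gamma^{-2})$ to $\mathcal Q(V)$. For $k\ge1$, finitely many terms of \eqref{Q} remain. Those with $\ell'>0$ have exponentially decaying kernels, and are uniformly bounded by \eqref{mod}. The only other term is $(k,\ell,\ell')=(1,2,-1)$. Writing $\int_0^\infty dr_2=\int_\R dr_2-\int_{-\infty}^0dr_2$, it equals
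$$\frac12\iint_{\R_+^2}r_1G(r_1+r_2)V_2(s-r_1)V_1(s-r_1+r_2)\,dr_1dr_2+\frac12\int_{-\infty}^s(s-r)V_2(r)\,(G*V_1)(2r-s)\,dr .$$
The first integral is again uniformly bounded. In the second, $W_1(2r-s)\ge A_r(-1,s-2r)$ because $2r-s\le r$. It is thus controlled by the term $k=1$, $\ell=2$, $\eta=s$ of \eqref{I}. By \eqref{echo}, its norm is $O(\kappa\gamma^{-5/2})$.

Let $\mathcal Q^\flat$ be the sum of the uniformly bounded terms. By Lemma \ref{res}, the equation becomes
\begin{equation}\label{UZ}
U=\mathcal Q^\flat(\iota Z)+o(1),\qquad Z=(\alpha,\beta)=\pi_bU,
\end{equation}
where the error is a function of $U$.

\emph{Step 2: the amplitude equations.} In $\mathcal Q^\flat(\iota Z)$, freezing $\alpha$ and $\beta$ at time $\tau$ costs $O(\gamma)$. The resulting coefficients are values of
$$J(\lambda,\lambda')=\iint_{\R_+^2}r_1G(r_1+r_2)e^{-\lambda r_1-\lambda'r_2}\,dr_1dr_2=\frac{\chi'(\lambda)}{\lambda-\lambda'}+\frac{\chi(\lambda')-\chi(\lambda)}{(\lambda-\lambda')^2}.$$
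In the limit $\gamma\to0$, \eqref{jets} gives $\chi(\pm i)=-1$, $\chi(0)=-4$ and $\chi'(\pm i)=\chi'(0)=0$. The coefficient of $\alpha\beta e^{is}$ in mode $1$, and that of $|\alpha|^2$ in mode $2$, therefore tend to
$$-\tfrac14J(i,0)+\tfrac12J(i,-i)=-\tfrac34=c_1,\qquad \tfrac12\big(J(0,i)+J(0,-i)\big)=-3=c_2 .$$
Hence, for some constant $c_3$,
$$\mathcal Q^\flat(\iota Z)_1=2c_1\Re(\alpha\beta e^{is})+o(1),\qquad \mathcal Q^\flat(\iota Z)_2=c_2|\alpha|^2+\Re(c_3\alpha^2e^{2is})+o(1).$$
When $\pi_b$ is applied, the terms carrying $e^{\pm2i\tau/\gamma}$ are $O(\gamma)$ in $\mathcal Z$, by one integration by parts. Solve the first equation of \eqref{UZ} for $U$ in terms of $Z$, by contraction. The second equation becomes
\begin{equation}\label{amp}
Z=\mathcal F_b(Z)+o(1),\qquad \mathcal F_b(\alpha,\beta)=\big(p_b(\p_\tau)^{-1}(\alpha\beta),\ p_0(\p_\tau)^{-1}|\alpha|^2\big).
\end{equation}

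\emph{Step 3: nondegeneracy.} The function $S(\tau)=\frac32\cosh^{-2}(\tau/2)$ solves $S-S''=S^2$. So $Z_0=(S,S)$ is a fixed point of $\mathcal F_0$. The operator $d\mathcal F_0(Z_0)$ maps the unit ball to functions which are $O(e^{-3|\tau|/4})$ together with two derivatives. It is therefore compact on $\mathcal Z$, and $\mathsf L=I-d\mathcal F_0(Z_0)$ is Fredholm of index zero. The equation $\mathsf L(\alpha,\beta)=b\cdot\p_b\mathcal F_0(Z_0)$ is equivalent to
\begin{align*}
(1-\p_\tau^2-S)\,\Im\alpha&=-b_2S,\\
(1-\p_\tau^2-2S)(2\Re\alpha+\beta)&=-2b_1S',\\
(1-\p_\tau^2+S)(\Re\alpha-\beta)&=-b_1S' .
\end{align*}
The decaying solutions of the three homogeneous equations form the spaces $\R S$, $\R S'$ and $\{0\}$. Testing the first two equations against $S$ and $S'$ forces $b=0$. Thus $\ker\mathsf L$ has dimension two, and the two vectors $\p_b\mathcal F_0(Z_0)$ span a complement $\mathcal C$ of the range of $\mathsf L$.

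\emph{Step 4: conclusion.} Take $Z-Z_0$ in a closed complement of $\ker\mathsf L$, and project \eqref{amp} on the range of $\mathsf L$ along $\mathcal C$. By contraction, the projected equation has a unique small solution. It is continuous in $(b,\omega)$ and satisfies $\|Z-Z_0\|=O(|b|)+o(1)$. The component of \eqref{amp} in $\mathcal C$ then reads $b=O(|b|^2)+o(1)$, with a continuous right side. For $\gamma$ small, Brouwer's theorem solves it in a fixed small closed disc. As $Z\ne0$, we have $U\neq0$ and $\varrho\ne0$. The last assertion follows from the compactness of the disc and the continuity in $(b,\omega)$.
\end{proof}

For these solutions, $E$ and its $x$-derivatives are $O(e^{-c|s|})$, and $h(s)\to0$ uniformly as $s\to-\infty$. So $g=\nu(\psi)>0$, where the label $\psi$ is the limit of $v$ along the backward characteristic. We have $|\psi-v|\le C$. Suppose that the derivatives of $\omega$ in $(v,w)$ are bounded. Then the derivatives of the backward characteristics grow at most polynomially, and all derivatives of $\psi-v$ in $(x,v,w)$ are $O(e^{-c'|s|})$ for $s\le0$.

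\begin{lemma}\label{final}
As $s\to+\infty$, $h_*(s)$ converges in $L^2\cap L^\infty$ to a function $h_\infty$, and $\av{h_\infty}\ne0$.
\end{lemma}

\begin{proof}
By \eqref{duh}, the time derivative of each $(\tilde h_*)_k(s,\eta)$ decays exponentially. The convergence follows by domination, using the bound in $Y$.

Suppose that $h_\infty=0$, so that $\|g_*(s)-\nu\|_{L^\infty}\to0$. The field is nonzero, so by Lemma \ref{hopf} the derivative $\p_v\psi$ is negative somewhere. Since $\nu$ is analytic and nonconstant, there are labels $c<c'$, at which $\nu'\ne0$, that satisfy the hypothesis of Lemma \ref{twist}. The last paragraph of Section \ref{s34}, with $a=0$, shows that \eqref{sep} holds for large $s$. This is a contradiction, so $h_\infty\ne0$. Finally, conservation of the $L^2$ norm gives, as in \eqref{cas},
\[2\int\nu\av{h_\infty}dv=-\av{\int h_\infty^2\,dv}<0.\qedhere\]
\end{proof}

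\subsection{Proof of Theorem \ref{T3}}

Let $\e=1/(N\sqrt{\bar\rho})$, where $N\in2\pi\mathbb N$ tends to infinity. Write $\hat v_1=v/\sqrt{1+\e^2(v^2+|w|^2)}$.

\medskip\noindent\emph{Truncating the relativistic correction.}
Set $T_\e=\e^{-5/4}$ and $R_\e=(\log\e)^2$, and define
$$\omega_\e=\mathbf 1_{|s|\le T_\e}\,\Theta_\e(v)\,(\hat v_1-v),\qquad \Theta_\e=\mathbf 1_{[-2R_\e,2R_\e]}*\frac M{\int M}.$$
On $|\Im v|\le1$ we have $|\hat v_1-v|\le C\e^2\jb v^3$ and $|\Theta_\e|\le Ce^{-(|v|-2R_\e)_+}$. Shifting the contour gives $|\tilde\omega_\e(\xi)|\le C\e^2R_\e^4e^{-|\xi|}$. Hence $|\omega_\e|_*\le C\e^{1/8}R_\e^4\to0$.

Let $g_\e$, $b_\e$, $h_\e$ be given by Proposition \ref{het}, along a convergent subsequence. We have $g_\e\le CM\big((|v|-C)_+/R\big)$, and $|1-\Theta_\e|\le CM(R_\e)$ on $|v|\le R_\e$. For small $\e$ and $|s|\le T_\e$, this gives
\begin{equation}\label{tail}
\iiint|\hat v_1-v-\omega_\e|\,g_\e\,\mathfrak m\,dx\,dv\,dw\le e^{-\e^{-3}} .
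\end{equation}

\medskip\noindent\emph{The exact solution.}
Let $s_0=-N(t_*+\sqrt\e)$, which lies in $[-T_\e,T_\e]$ for small $\e$. Let $(g^\sharp,E^\sharp)$ solve \eqref{model} with $v+\omega$ replaced by $\hat v_1$, and with $g^\sharp(s_0)=g_\e(s_0)$. Conservation of mass gives $|E^\sharp|\le C$. As in \eqref{dec}, it follows that $|\p_xE^\sharp|\le C\jb{s-s_0}$. So the solution is global and smooth.

We compare the two solutions along characteristics, as in \cite{Hau}. Let $(\mathsf X,\mathsf V)$ and $(\mathsf X^\sharp,\mathsf V^\sharp)$ be their characteristics issued from the same point at time $s_0$, and set
$$d(s)=\iiint\big(|\mathsf X-\mathsf X^\sharp|+|\mathsf V-\mathsf V^\sharp|\big)\,g_\e(s_0)\,\mathfrak m\,dx\,dv\,dw .$$
The difference of the fields is the mean-zero primitive of the difference of the densities. By duality with Lipschitz functions, $\|E-E^\sharp\|_{L^1}\le Cd$. The density of $g_\e$ is bounded, and $E^\sharp$ is $CT_\e$-Lipschitz. With \eqref{tail}, we get $d'\le CT_\e d+e^{-\e^{-3}}$ on $[s_0,T_\e]$. Therefore
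\begin{equation}\label{d}
\sup_{[s_0,T_\e]}d\le\exp(C\e^{-5/2}-\e^{-3})\longrightarrow0 .
\end{equation}

\medskip\noindent\emph{Rescaling.}
For $x\in\T^3$ and momentum $(v,w)\in\R^3$, define
$$f_\e=\bar\rho^{-1}g^\sharp(s_0+Nt,Nx_1,v,w)\,\mathfrak m(w),\qquad E_\e=NE^\sharp(s_0+Nt,Nx_1)\,e_1,\qquad B_\e=0 .$$
The Vlasov equation and Gauss's law in \eqref{qn} hold, since $\e^2N^2\bar\rho=1$. By the symmetries, the transverse current and the mean of the longitudinal current vanish. So Amp\`ere's law follows from conservation of charge. Faraday's law holds because $E_\e$ is curl-free. Set
$$\mu=\bar\rho^{-1}\nu_{\gamma,b_*}\,\mathfrak m,\qquad \mu_\infty=\mu+\bar\rho^{-1}\av{h_\infty}\mathfrak m .$$
Both are even probability densities. They are rapidly decreasing and all their derivatives are bounded, so they are Schwartz equilibria. They differ by Lemma \ref{final}, and $\mu$ has the unstable root $(\gamma,2e_1)/\sqrt{\bar\rho}$.

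We have $|s_0|\ge c\e^{-1/2}$, and each derivative in $x$ costs a factor $N$. So $E_\e(0)$ and $f_\e(0)-\bar\rho^{-1}\nu_{\gamma,b_\e}\mathfrak m$ are smaller than any power of $\e$ in the norms defining $\mathcal N$. Since $b_\e\to b_*$, we get $\mathcal N(f_\e,E_\e,B_\e)(0)\to0$ for all $n,m$.

Finally, fix $t\ge0$. The function $f_\e(t)$ is bounded in $L^2$ and has period $2\pi/N$ in $x_1$, so it has the same weak limit as its spatial average. The time $s=N(t-t_*-\sqrt\e)$ lies in $[s_0,T_\e]$ for small $\e$. By \eqref{d} and $\|h_\e-h_*\|_Y\to0$, that average differs from $\mu+\bar\rho^{-1}\av{h_*(s)}\mathfrak m$ by a term which tends weakly to $0$. If $t\le t_*$, then $s\to-\infty$ and the limit is $\mu$. If $t>t_*$, then $s\to+\infty$ and the limit is $\mu_\infty$. \qed

\end{document}
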